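\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbf T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bt}{\bar\tau}
\newcommand{\bg}{\bar\gamma}
\newcommand{\ha}{\hat\alpha}
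\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ltr}{L^{\mathrm{tr}}}
\DeclareMathOperator{\Asl}{Asl}

\begin{document}
\title[Cascading GREM dynamics with any number of levels]{Asymptotic behavior and aging of the cascading GREM dynamics with any number of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82C44}
\keywords{GREM, Random Hopping Dynamics, trap model, fine tuning, extreme time scale, scaling limit, K process, aging}

\begin{abstract}
We study the Random Hopping Dynamics of the GREM with any number $k$ of levels. For all parameters and at all exponentially long times, its semigroup is shown to be within $O(1/N)$, in operator norm, of that of a solvable trap model on a tree. In the cascading regime we derive the scaling limit at extreme time scales for every temperature below the highest critical one. At low temperature there are $2^k-1$ dynamical phases, each described by a K process. At intermediate temperatures the K process is run with a linear clock or with the inverse of an independent stable subordinator. We also obtain the limits of the two-time correlation functions at every temperature and on every time scale $e^{gN}$, except for at most $k$ values of $g$. They are arcsine laws with explicit exponents.
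\end{abstract}
\maketitle

\section{Introduction}

A mean-field spin glass at low temperature needs a time exponential in its volume to equilibrate, and until then it ages: the older the system, the slower it decorrelates. Trap models \cite{BD95,SN00} explain this by keeping only the deep states and postulating uniform transitions among them. For the Random Hopping Dynamics of the REM, the resulting predictions have been proved from the microscopic model \cite{BBG03a,BBG03b,BC08}, and the dynamic phase diagram is known \cite{GH19}. The $p$-spin models have been treated on time scales where they behave like the REM \cite{BBC08,BG13}.

The GREM is the simplest model in which correlations shape the low temperature Gibbs measure \cite{BK04}. Fontes and Gayrard \cite{FG19} studied its dynamics in the cascading case with two levels, on the \emph{extreme} time scale at which equilibrium is reached. They discovered a \emph{fine tuning} temperature, and obtained three different K processes as scaling limits above, at and below it. Between the two critical temperatures they found the limit under an extra restriction $\beta<\beta_{int}$. Their aging results are small time limits of the limiting processes, and shorter time scales were left for later work. The non-cascading model with two levels was treated in \cite{FFZ20}. For more than two levels, the scaling limit and aging results that we know of concern trap models on trees \cite{FGG14,GG16,FH25}, not the spin dynamics.

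In this paper we remove the restrictions on the number of levels and on the temperature, and we prove aging for the spin dynamics itself. Both results rest on a comparison with a trap model, which holds for every GREM.

\subsection{The model}
Fix $k\ge1$, let $N=N_1+\dots+N_k$ and $p_j=N_j/N$. A configuration is a string $\sigma=\sigma_1\cdots\sigma_k\in\cV_N$, whose $j$-th \emph{level} $\sigma_j$ belongs to $\{-1,1\}^{N_j}$. The strings $\sigma_1\cdots\sigma_j$ are the \emph{vertices of generation $j$} of a rooted tree. We identify a vertex with the set of configurations that begin with it. The \emph{environment} is a family $\Xi$ of i.i.d.\ standard Gaussian variables indexed by the vertices, with law $\sP$ and expectation $\sE$. Given $\beta,a_1,\dots,a_k>0$, set
\[
\tau_j(\sigma)=\exp\bigl(\beta\sqrt{a_jN}\,\Xi_{\sigma_1\cdots\sigma_j}\bigr),\qquad w_j=\tau_1\cdots\tau_j,\qquad w_0=1 .
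\]
The Gibbs measure $G_{\beta,N}$ is proportional to $w_k$. The parameters $\beta,a_j,p_j$ may depend on $N$, but converge to positive limits, which we denote by the same letters in limiting formulas. With $\beta_*=\sqrt{2\log2}$, the critical inverse temperatures are $\beta_j^{cr}=\beta_*\sqrt{p_j/a_j}$. Put $\alpha_j=\lim\beta_j^{cr}/\beta$. The model is \emph{cascading} if
\begin{equation}\label{casc}
\alpha_1<\alpha_2<\dots<\alpha_k ,
\end{equation}
and level $j$ is \emph{frozen} if $\alpha_j<1$. Define $\bt_j$ by $2^{N_j}\sP(\tau_j>\bt_j)=1$, so that $\log\bt_j\sim\alpha_j\beta^2a_jN$.

In the (hierarchical) Random Hopping Dynamics $\sigma^N$, or RHD, each spin of level $j$ flips at rate $w_{j-1}/(Nw_k)$. For $k=2$ this is the dynamics of \cite{FG19}. It is reversible with respect to $G_{\beta,N}$. We write $L$ for its generator, start it from the uniform measure $\mu$ on $\cV_N$, and write $\mathbb P$, $\mathbb E$ for its law and expectation given the environment.

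\subsection{Dynamical phase transitions}
Suppose that all levels are frozen, and consider a vertex of generation $j$ that contains ground states. Dividing its mass by the conductance of the level $j$ edges that leave it, one obtains a time of order
\begin{equation}\label{thetaj}
\theta_j=p_j^{-1}\,\bt_j\cdots\bt_k\,2^{-(N_{j+1}+\dots+N_k)} .
\end{equation}
The extreme time scale is $\max_j\theta_j$. The levels at which this maximum is attained, up to constant factors, form a nonempty set $I$. The other levels are so fast that they act as short circuits, and the limit is a K process on the tree whose generations are the levels in $I$. The three regimes of \cite{FG19} are $I=\{2\}$, $\{1,2\}$ and $\{1\}$.

At intermediate temperatures the levels that are not frozen only supply a clock for the frozen ones. If they age, this clock is a stable subordinator and the limit is no longer Markovian.

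\subsection{Aging results}
We use the two-time correlation functions
\[
\Pi_j^N(t,t')=\mathbb P\bigl(\text{no spin of the levels }1,\dots,j\text{ flips during }[t,t']\bigr).
\]
On a given time scale, each level will be assigned one of four types, and each level of the \emph{aging} type will be assigned an exponent. The limit of $\Pi_j^N$ is the arcsine law whose index is the product of these exponents over the levels $j,\dots,k$. Products of this form were found for the GREM-like trap model in \cite{GG16}. In the spin dynamics the exponents depend on the time scale, and the aging levels need not be the first ones.

\subsection{A GREM-like trap model}
Let $\Ltr$ generate the following process on $\cV_N$: for each $j$, at rate $p_jw_{j-1}/w_k$, the string $\sigma_j\cdots\sigma_k$ is replaced by a uniformly chosen one. This is a variant of the model of Sasaki and Nemoto \cite{SN00}, built on the actual energies of the GREM. It is reversible with respect to $G_{\beta,N}$, and its resolvent is given by a recursion along the tree.

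We compare the Dirichlet forms of the two processes directly, so that the entrance law estimates of \cite{FG19} are not needed. The passage to the limit then uses familiar tools: the description of K processes by Dirichlet forms \cite{FM08}, variational convergence \cite{Mo94}, and a maximal inequality in the manner of \cite{KV86}. Laplace transforms were used for aging in trap models in \cite{BD95,BF05}.

\subsection{Organization}
The results are stated in Section~\ref{s:main}. Section~\ref{s:comp} proves the comparison theorem, and Section~\ref{s:adm} analyzes the recursion that solves the trap model. The scaling limits are proved in Section~\ref{s:scal} and the aging result in Section~\ref{s:age}. An appendix defines the limiting processes and collects Gaussian estimates. Throughout, $N$ is large and $C$ is a constant that does not depend on $N$.

\section{Scaling limit of $\sigma^N$. Main results}\label{s:main}

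\subsection{Comparison with the trap model}
Our first result does not require \eqref{casc}.

\begin{theorem}[Comparison]\label{t:comp}
For every $\delta>0$ there is $C$ such that, $\sP$-almost surely, for all large $N$,
\[
\sup_{0<\lambda\le e^{-\delta N}}\bigl\|\lambda(\lambda-L)^{-1}-\lambda(\lambda-\Ltr)^{-1}\bigr\|
+\sup_{t\ge e^{\delta N}}\bigl\|e^{tL}-e^{t\Ltr}\bigr\|\le\frac CN ,
\]
where $\|\cdot\|$ is the operator norm on $L^2(G_{\beta,N})$.
\end{theorem}

\begin{remark}
By Weyl's inequality, each nonzero eigenvalue of $-L$ below $e^{-\delta N}$ equals the eigenvalue of $-\Ltr$ of the same rank, up to a factor $1+O(1/N)$. To see this, take $\lambda$ equal to that eigenvalue.
\end{remark}

\subsection{Scalings}
In the rest of this section we assume \eqref{casc}. A \emph{time scale} is a sequence $\theta=\theta(N)$ with $\theta\ge e^{\delta N}$ for some $\delta>0$. Define
\begin{equation}\label{sj}
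s_k=\theta,\qquad r_j=s_j\wedge\bt_j,\qquad m_j=\sE(\tau_j\wedge r_j),\qquad s_{j-1}=s_j/m_j .
\end{equation}
One may think of $s_j$ as the time scale felt by the first $j$ levels. Since $1/s_{j-1}\le s_j^{-1/2}+\sP(\tau_j>s_j^{1/2})$, all the $s_j$ are exponentially large. We assume that the limits
\[
\ha_j=\lim\frac{\log r_j}{\beta^2a_jN}\in(0,\alpha_j],\qquad \kappa_j=\lim\frac{s_j}{\bt_j}\in[0,\infty]
\]
exist, as they always do along a subsequence. If $\kappa_j>0$ then $\ha_j=\alpha_j$, so the following cases are exhaustive.

\begin{definition}[Types of levels]
Level $j$ is \emph{averaging} if $\ha_j\ge1$; \emph{aging} if $\ha_j<1$ and $\kappa_j=0$; \emph{tuned} if $\alpha_j<1$ and $0<\kappa_j<\infty$; \emph{equilibrated} if $\alpha_j<1$ and $\kappa_j=\infty$. We let $\rho_j$ be the product of the $\ha_i$ over the aging levels $i\ge j$. An empty product equals $1$.
\end{definition}

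The types are easy to compute. If $\theta=e^{gN+o(N)}$, then by \eqref{mj} below the rates $g_j=\lim N^{-1}\log s_j$ satisfy $g_k=g$ and
\begin{equation}\label{rates}
\ha_j=\alpha_j\wedge\frac{g_j}{\beta^2a_j},\qquad
g_{j-1}=g_j-\beta^2a_j\Bigl(\ha_j\wedge1-\tfrac12(\ha_j\wedge1)^2\Bigr).
\end{equation}
Each $g_j$ is strictly increasing in $g$, and level $j$ can be tuned only if $g_j=\alpha_j\beta^2a_j$. So no level is tuned unless $g$ takes one of at most $k$ values.

\subsection{Change of representation}
Rank the children of each vertex by decreasing $\Xi$. This labels the vertices of generation $j$ by strings $x\in\N^j$. Suppose that the levels $1,\dots,\ell$ are frozen, and let $X^N(t)\in\N^\ell$ be the label of the first $\ell$ levels of $\sigma^N(t)$. For $x\in\N^j$, $j\le\ell$, put $\gamma_j^N(x)=\tau_j(x)/\bt_j$. These variables converge jointly in law to a Poisson cascade $\gamma$ \cite{BK04}: for each $y\in\N^{j-1}$, independently, $\gamma_j(y1)>\gamma_j(y2)>\cdots$ are the points of a Poisson process with intensity $\alpha_jz^{-1-\alpha_j}dz$. We write $\bg(x)=\prod_{i\le j}\gamma_i(x_1\cdots x_i)$, $\bg(\emptyset)=1$, and define $\bg^N$ likewise. Labels that do not occur at volume $N$ get weight $0$.

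\subsection{Scaling limit of $X^N$}
Given $\chi_1,\dots,\chi_\ell\in(0,\infty]$, let $\cK$ be the K process with weights $\gamma$ and conductances $\chi$, started at the root. It is defined in Subsection~\ref{s:K}. Let $I=\{j:\chi_j<\infty\}$. A subscript $I$ denotes projection on the first $\max I$ coordinates, with $\max\emptyset=0$. The projected processes take values in a compact tree $\bT_I$, defined in the same subsection.

\begin{theorem}[Scaling limit]\label{t:scal}
Let $\ell\ge1$. Suppose that each of the levels $1,\dots,\ell$ is tuned or equilibrated, and that either $\ell=k$ or level $\ell+1$ is aging or averaging. Set
\begin{equation}\label{chi}
\chi_j=p_j\kappa_j\prod_{i=j+1}^\ell\frac{(\kappa_i\wedge1)^{1-\alpha_i}}{1-\alpha_i},
\end{equation}
so that $I$ is the set of tuned levels $j\le\ell$. The environments can be realized on one probability space in such a way that, almost surely, $\gamma^N\to\gamma$ and, under $\mathbb P$,
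\[
X^N_I(\theta\,\cdot)\Rightarrow\cK_I\circ S^{-1}
\]
in the Skorohod space $D([0,\infty),\bT_I)$ with the $J_1$ topology. Here $S$ is a strictly increasing subordinator, independent of $\cK$, with the deterministic Laplace exponent $\psi_\ell$ of \eqref{psi}. If no level after $\ell$ is tuned, then $\psi_\ell(\lambda)=\psi_\ell(1)\lambda^{\rho_{\ell+1}}$.

If $\ell=k$, then $S(t)=t$, and moreover $X^N(\theta\,\cdot)\Rightarrow\cK$ in the sense of finite dimensional distributions at positive times.
\end{theorem}

Convergence of the laws averaged over the environment follows at once. The theorem applies at every temperature below the highest critical one, as the next two statements show.

\begin{corollary}[Low temperatures]\label{c:low}
Let $\alpha_k<1$ and $\theta=\max_j\theta_j$, and suppose that the limits $\chi_j=\lim\theta/\theta_j\in[1,\infty]$ exist. Then $I\ne\emptyset$, $X^N(\theta\,\cdot)\Rightarrow\cK$ in finite dimensional distributions, and $X_I^N(\theta\,\cdot)\Rightarrow\cK_I$ in the $J_1$ topology.
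\end{corollary}

\begin{remark}
We have $\theta_j/\theta_{j-1}=(p_{j-1}/p_j)2^{N_j}/\bt_{j-1}$. For fixed $\alpha_1,\dots,\alpha_k$, the exponential order of this ratio is governed by $p_j-2p_{j-1}/\alpha_{j-1}$, and a change of $a_{j-1}$ by $o(1)$ adjusts the remaining factor. Hence each of the $2^k-1$ nonempty sets $I$ occurs. For $k=2$ we recover Theorems 2.4, 2.5 and 2.7 of \cite{FG19}, up to a constant factor in the time scale.
\end{remark}

\begin{corollary}[Intermediate temperatures]\label{c:int}
Let $\alpha_1<1\le\alpha_k$ and let $\ell$ be the number of frozen levels. There is a time scale with $\min_{j\le\ell}s_j/\bt_j=1$. On it, along any subsequence on which the $\ha_j$ and $\kappa_j$ exist, $I\neq\emptyset$ and $X_I^N(\theta\,\cdot)\Rightarrow\cK_I\circ S^{-1}$. Here $S$ is $\rho_{\ell+1}$-stable if $\rho_{\ell+1}<1$, and $S(t)=t$ otherwise. For $k=2$,
\[
\rho_2=1\wedge\sqrt{\beta_{int}/\beta},\qquad \beta_{int}=2\beta_*\sqrt{a_1p_1}/a_2 .
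\]
\end{corollary}

For $k=2$, the case $\beta<\beta_{int}\wedge\beta_2^{cr}$ is in \cite{FG19}, where it is also observed that a stable subordinator appears when $\beta>\beta_{int}$.

\subsection{Aging}
For $y\in(0,1)$ let $\Asl_\rho(y)=\frac{\sin\pi\rho}\pi\int_0^yx^{\rho-1}(1-x)^{-\rho}dx$ if $0<\rho<1$, and $\Asl_1(y)=0$.

\begin{theorem}[Aging]\label{t:age}
Consider any temperature and any time scale. If none of the levels $j,\dots,k$ is tuned, then for all $0<t<t'$,
\[
\Pi_j^N(\theta t,\theta t')\longrightarrow\Asl_{\rho_j}(t/t')\qquad\text{in $\sP$-probability.}
\]
\end{theorem}

For example, let $k=2$ and $\theta=e^{gN}$ with $g$ small. Both levels are aging, and \eqref{rates} gives $\rho_2=g/(\beta^2a_2)$ and $\rho_1=g^3/(2\beta^6a_1a_2^2)$. At low temperature, take instead $\theta=\ve_N\max_j\theta_j$ with $\ve_N\to0$ slowly. Then $(\rho_1,\rho_2)$ equals $(\alpha_2,\alpha_2)$, $(\alpha_1\alpha_2,\alpha_2)$ and $(\alpha_1,1)$ above, at and below fine tuning. These are the exponents obtained by a double limit in \cite{FG19}.

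\begin{remark}
Some questions are not settled here. Without \eqref{casc} we prove the comparison but do not compute the limits. When one of the levels $j,\dots,k$ is tuned, we obtain only the formula \eqref{laplace} for the Laplace transform of $\Pi_j^N$. When $\ell<k$, we do not describe the fast coordinates of index larger than $\max I$. Subexponential time scales are not considered.
\end{remark}

\section{Comparison with the trap model. Proofs}\label{s:comp}

\subsection{Dirichlet forms}
For $f:\cV_N\to\mathbb R$, let $\av f_j$ be the uniform average of $f$ over $\sigma_{j+1},\dots,\sigma_k$. Put $\av f=\av f_0$ and $D_jf=\av f_j-\av f_{j-1}$. Let $P_i$ average over the $N_i$ neighbors obtained by flipping a spin of level $i$, and put $c_j=\sum_{i\le j}p_iw_{i-1}$, $c_0=0$. Note that $c_j$ depends only on $\sigma_1,\dots,\sigma_{j-1}$. We have
\[
-w_kLf=\sum_ip_iw_{i-1}(f-P_if),\qquad -w_k\Ltr f=\sum_ip_iw_{i-1}(f-\av f_{i-1}).
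\]

We also need killed processes. Fix $0\le n\le k$ and a vertex of generation $n$. Run either process inside this vertex, and kill it at its first move of a level $i\le n$, that is, at rate $c_n/w_k$. For $n=0$ there is no killing. Let $\cE$ and $\cB$ be the Dirichlet forms of the killed RHD and of the killed trap model, relative to the measure $f\mapsto\av{w_kf}_n$. For $j>n$ set
\[
(f,g)_j=\av{c_jfg}_n,\qquad \Gamma_j=\sum_{n<i\le j}\frac{p_iw_{i-1}}{c_j}P_i .
\]
The $P_i$ commute with all the averages, $(1-P_i)D_j=0$ for $j<i$, and multiplication by $w_{i-1}$ commutes with $D_j$ for $j\ge i$. Expanding $f$ and $g$ in martingale differences therefore gives
\begin{equation}\label{forms}
\begin{aligned}
\cB(f,g)&=c_n\av f_n\av g_n+\sum_{j>n}(D_jf,D_jg)_j,\\
\cE(f,g)&=\cB(f,g)-\sum_{j>n}(D_jf,\Gamma_jD_jg)_j .
\end{aligned}
\end{equation}
On generation $j$, $\Gamma_j$ is a substochastic nearest neighbor kernel, symmetric for $(\cdot,\cdot)_j$, with entries at most $C/N$. In particular $0\le1-\Gamma_j\le2$ and $\cE(f)\le2\cB(f)$. Here and below a form with one argument is evaluated on the diagonal.

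\subsection{Admittances}
Given a potential $V\ge0$ on $\cV_N$, set $Y_k=V$ and, recursively,
\begin{equation}\label{adm}
z_j=\frac{Y_j}{c_j},\qquad \eta_j=\frac{z_j}{1+z_j},\qquad \bar\eta_j=\av{\eta_j}_{j-1},\qquad Y_{j-1}=\frac{c_j\bar\eta_j}{1-\bar\eta_j}.
\end{equation}
We call $Y_j$ the \emph{admittance} of a vertex of generation $j$. Let
\[
\varphi_j=\prod_{i>j}\frac{1-\eta_i}{1-\bar\eta_i},\qquad
\cQ_j(f,g)=\Bigl\langle\sum_{i>j}c_iD_if\,D_ig+Vfg\Bigr\rangle_j .
\]

\begin{lemma}\label{l:adm}
We have $\av{\varphi_j}_j=1$, and $\cQ_j(\varphi_j,f)=Y_j\av f_j$ for all $f$. Consequently $Y_j=\cQ_j(\varphi_j)=\av{V\varphi_j}_j$ and $\cQ_j(f)\ge Y_j\av f_j^2$.
\end{lemma}

\begin{proof}
This is clear for $j=k$. Suppose it holds for $j$, and write $\varphi_{j-1}=y\varphi_j$ with $y=(1-\eta_j)/(1-\bar\eta_j)$. Then $\av y_{j-1}=1$ and
\[
\cQ_{j-1}(\varphi_{j-1},f)=\bigl\langle\bigl(c_j(y-1)+yY_j\bigr)\av f_j\bigr\rangle_{j-1}.
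\]
The coefficient $c_j(y-1)+yY_j$ equals $Y_{j-1}$. The consequences follow by taking $f=\varphi_j$ and $f=1$, and by Cauchy--Schwarz.
\end{proof}

\subsection{Properties of the environment}
Fix $\delta>0$ and call $V$ \emph{admissible} if $0\le V\le e^{-\delta N}(1+\tau_k)c_k$. As $w_k\le C\tau_kc_k$, and $w_j\le Cc_k$ for $j<k$, any exponentially small positive multiple of a $w_j$ is admissible for a suitable $\delta$.

\begin{lemma}\label{l:env}
There are $\ve>0$, $M<\infty$ and events $\Omega_N$ with $\sum_N\sP(\Omega_N^c)<\infty$ on which the following holds for each $1\le j\le k$.
\begin{enumerate}
\item At least a quarter of the children of each vertex of generation $j-1$ have $\tau_j\ge1$.
\item There is a set $A_j$ of vertices of generation $j$, with at most $M$ elements in each Hamming ball of radius $4$, such that for every admissible $V$ we have $z_j\le e^{-\ve N}$ outside $A_j$ and $\bar\eta_j\le e^{-\ve N}$ everywhere.
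\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Hoeffding's inequality and a union bound. For fixed $\delta'>0$, the set $\{\tau_j\ge e^{\delta'N}\}$ contains each vertex independently with an exponentially small probability $q$. Some ball of radius $4$ contains more than $M$ of its points with probability at most $2^N(N^5q)^M$, which is summable for large $M$. The proportion of the children of a given vertex that lie in this set exceeds $q^{1/2}\vee2^{-N_j/2}$ with probability at most $(eq^{1/2})^{2^{N_j/2}}$. This too is summable after a union bound.

Now suppose that $z_j\le(1+\tau_j)e^{-\delta_jN}$ everywhere, which is true for $j=k$ with $\delta_k=\delta$. Take $A_j=\{\tau_j\ge e^{\delta_jN/2}\}$. Then $z_j\le2e^{-\delta_jN/2}$ outside $A_j$, and so $\bar\eta_j$ is exponentially small. For $j\ge2$ we have $c_j/c_{j-1}\le C(1+\tau_{j-1})$. By \eqref{adm}, the hypothesis then holds for $j-1$ with some deterministic $\delta_{j-1}>0$.
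\end{proof}

\begin{lemma}\label{l:poin}
On $\Omega_N$, if $j>n$ and $g=D_jf$, then $(g,g)_j\le CN(g,(1-\Gamma_j)g)_j$.
\end{lemma}

\begin{proof}
It suffices to show that for $n<i\le j$,
\[
\av{w_{i-1}g^2}_n\le CN\sum_{l=i}^j\av{w_{l-1}\,g(1-P_l)g}_n .
\]
The spectral gap of $1-P_i$ on $\{-1,1\}^{N_i}$ is $2/N_i$. This gives the case $i=j$, because $\av g_{j-1}=0$. For $i<j$, fix all the levels but $\sigma_i$ and average over $\sigma_i$. By Lemma~\ref{l:env}(1), the mean of $g^2$ is at most $9$ times the variance of $g$ plus $8$ times the mean of $\one_{\{\tau_i\ge1\}}g^2$. Multiply by $w_{i-1}$ and use $w_{i-1}\one_{\{\tau_i\ge1\}}\le w_i$. We get
\[
\av{w_{i-1}g^2}_n\le CN\av{w_{i-1}\,g(1-P_i)g}_n+8\av{w_ig^2}_n ,
\]
and conclude by downward induction on $i$.
\end{proof}

\subsection{Main estimate}

\begin{proposition}\label{p:key}
Let $V>0$ be admissible, let $g_0$ be a constant and $g$ a function. On the chosen vertex of generation $n$, let $u$ and $v$ solve
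\[
\cE(u,f)+\av{Vuf}_n=\cB(v,f)+\av{Vvf}_n=\av{(g_0+Vg)f}_n\qquad\text{for all }f .
\]
Put $W=\cQ_n(v)+\av{Vg^2}_n$. Then on $\Omega_N$,
\[
\cE(u-v)+\av{V(u-v)^2}_n\le CW/N,\qquad |\cB(v)-\cE(v)|\le CW/N .
\]
\end{proposition}

\begin{proof}
Fix $j>n$ and write $|\cdot|$ for the norm of $(\cdot,\cdot)_j$. Split $D_jv=b+b'$ with $b=\one_{A_j}D_jv$. Clearly $|b|^2\le W$.

\emph{Step 1: $b'$ is negligible.} The equation for $v$ reads
\[
c_n\av v_n+\sum_{i>n}c_iD_iv=g_0+V(g-v).
\]
With $\Phi_l=\av{V(g-v)}_l$, it gives $c_jD_jv=\Phi_j-\Phi_{j-1}$. For $l\ge n$, multiply the equation by $\varphi_l-1$ and apply $\av\cdot_l$. This yields $\Phi_l=\av{Vg\varphi_l}_l-\cQ_l(v,\varphi_l)$. By Cauchy--Schwarz and Lemma~\ref{l:adm},
\[
\Phi_l^2\le2Y_l\bigl(\av{Vg^2}_l+\cQ_l(v)\bigr).
\]
The last bracket has average at most $W$ over the chosen vertex. Lemma~\ref{l:env}(2) now gives
\[
|b'|^2\le4\Bigl(\max_{A_j^c}z_j+\max\frac{Y_{j-1}}{c_j}\Bigr)W\le Ce^{-\ve N}W .
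\]

\emph{Step 2: $\Gamma_j$ is small on $b$.} The entries of $\Gamma_j$ and $\Gamma_j^2$ are at most $C/N$. Two points of the hypercube are joined by at most $CN^2$ paths of length $4$, so the entries of $\Gamma_j^4$ are at most $C/N^2$. By symmetry, $|(b,\Gamma_j^ib)_j|\le|b|^2\max_x\Gamma_j^i(x,A_j)$. Since $A_j$ is sparse, we obtain
\begin{equation}\label{sparse}
|(b,\Gamma_jb)_j|\le CW/N,\qquad |\Gamma_jb|^2\le CW/N,\qquad |\Gamma_j^2b|^2\le CW/N^2 .
\end{equation}
The first bound, Step 1 and \eqref{forms} prove the second claim.

\emph{Step 3.} Let $f=D_j(u-v)$ and $e_j=(f,(1-\Gamma_j)f)_j$. Then $|(1-\Gamma_j)f|^2\le2e_j$, and $|f|^2\le CNe_j$ by Lemma~\ref{l:poin}. Hence, by \eqref{sparse} and Step 1,
\[
(f,\Gamma_jD_jv)_j=((1-\Gamma_j)f,\Gamma_jb)_j+(f,\Gamma_j^2b)_j+(f,\Gamma_jb')_j\le C(e_jW/N)^{1/2}.
\]
Subtracting the equations for $u$ and $v$ and testing with $u-v$, we get
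\[
\cE(u-v)+\av{V(u-v)^2}_n=\sum_{j>n}(D_j(u-v),\Gamma_jD_jv)_j\le C\bigl(\cE(u-v)W/N\bigr)^{1/2},
\]
because $e_j\le\cE(u-v)$. The first claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:comp}}
Apply Proposition~\ref{p:key}, with $\delta/2$ in place of $\delta$, to $n=0$, $V=\lambda w_k$ and $g_0=0$. Then $u=\lambda(\lambda-L)^{-1}g$ and $v=\lambda(\lambda-\Ltr)^{-1}g$. As $\cQ_0(v)=\av{Vgv}\le\av{Vg^2}$, we have $W\le2\av{Vg^2}$. The two equations give
\[
\av{Vg(u-v)}=\cE(u-v)+\av{V(u-v)^2}+\cB(v)-\cE(v),
\]
which is at most $C\av{Vg^2}/N$ in absolute value. Both resolvents are self-adjoint, so the first bound follows on $\Omega_N$.

Next, $e^{tL}=\Psi(\lambda(\lambda-L)^{-1})$ with $\lambda=1/t$ and $\Psi(y)=e^{1-1/y}$, and likewise for $\Ltr$. Extend $\Psi$ from $(0,1]$ to a smooth function with compact support. For self-adjoint $A$ and $B$ we have $\|e^{isA}-e^{isB}\|\le|s|\,\|A-B\|$, so Fourier inversion gives $\|\Psi(A)-\Psi(B)\|\le C\|A-B\|$. The Borel--Cantelli lemma completes the proof. \qed

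\section{Basic estimates for the admittances}\label{s:adm}

From now on we assume \eqref{casc}, and we set $\alpha_{k+1}=\infty$. For $\kappa\in(0,\infty]$ let $h_\kappa(z)=z/(1+z/\kappa)$, and let $h=h_1$. With a constant $C_0$ to be fixed below, put
\[
\tau_j^+=\tau_j+C_0,\qquad \tau_j^-=(1-C_0/N)\,\tau_j\one_{\{\tau_j\ge N\}} .
\]

\subsection{Sums over one generation}
The next lemma is a version, with truncation and random marks, of the limit theorems for sums of random exponentials \cite{BKL02,BBM05}. Fix a level $j$ and drop it from the notation. Let $r\le\bt$ and $\kappa\in[1,\infty]$ be sequences such that, for each $N$, either $\kappa=1$ or $r=\bt$. Suppose that
\[
\frac{\log r}{\beta^2aN}\to\ha>0,\qquad r/\bt\to\kappa_-,\qquad \kappa\to\kappa_+ .
\]
Put $m=\sE(\tau\wedge r)$, $\fn=2^{N_j}m/r$ and
\[
\Sigma=\frac1\fn\sum_{i=1}^{2^{N_j}}h_{p\kappa}(x_i\xi_i).
\]
Here the $x_i$ are independent copies of $\tau^+/r$ (or of $\tau^-/r$), and the $\xi_i$ are independent copies of a variable $\xi=\xi^N\ge0$, independent of the $x_i$.

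Call $\xi$ \emph{$\alpha'$-regular} if it converges in law to a finite limit $\psi$ and, in addition:
\begin{itemize}
\item when $\alpha'\le1$, $\limsup_N\sE\xi^q<\infty$ for all $0<q<\alpha'$;
\item when $\alpha'>1$, $\psi$ is constant and the convergence holds in $L^1$.
\end{itemize}

\begin{lemma}\label{l:sum}
If $\xi$ is $\alpha'$-regular for some $\alpha'>\alpha$, then $\Sigma$ is $\alpha$-regular, with limit
\begin{equation}\label{onestep}
\begin{cases}
\psi&\text{if }\ha\ge1,\\
c\,\sE\psi^{\ha}&\text{if }\ha<1,\ \kappa_-=0,\\
(1-\alpha)\kappa_-^\alpha\sum_ih_{p\kappa_+}(\gamma_i\psi_i/\kappa_-)&\text{if }\ha<1,\ \kappa_->0 .
\end{cases}
\end{equation}
Here $c>0$ depends only on $p$ and $\ha$, the $\gamma_i$ are Poisson points with intensity $\alpha z^{-1-\alpha}dz$, and the $\psi_i$ are independent copies of $\psi$. For vectors $\xi$ that converge jointly, the corresponding sums converge jointly.
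\end{lemma}

\begin{proof}
Let $\nu$ be the law of $x_1$ multiplied by $r/m$, and let $\nu_0=r\sP(\tau>r)/m$. The points $x_i$ have intensity $\fn\nu$. We use the estimates \eqref{tail1}--\eqref{tail3} of the appendix. Choose $q\le1$ with $\sE\xi^q$ bounded and with $q>\alpha$ or $q=1$. Let $0<q'\le1$ with $q'<\alpha$. Subscripts on $\Sigma$ indicate a restriction of the range of $x_i$.

\emph{Large terms.} Fix $B>0$. If $\kappa=1$ then $\sE\Sigma_{>B}\le\nu(B,\infty)$. If $r=\bt$ then $\ha=\alpha$ and $\fn\nu_0=1$, and subadditivity of $z^{q'}$ gives $\sE\Sigma_{>B}^{q'}\le C\fn^{1-q'}\int_{x>B}x^{q'}d\nu$. In both cases, for large $N$,
\begin{equation}\label{large}
\sE\Sigma_{>B}^{q'}\le C_B\,\nu_0^{q'},\qquad\text{where } C_B\to0\text{ as }B\to\infty .
\end{equation}

\emph{The case $\ha\ge1$.} Now $\alpha'>1$, $\nu_0\to0$ and $\fn\to\infty$. By \eqref{large}, $\sE\Sigma^{q'}_{>\ve}\to0$ for each $\ve>0$. For $x\le\ve$, concavity gives
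\[
|h_{p\kappa}(x\xi)-x\psi|\le x\bigl(|\xi-\psi|+\xi-h_p(\ve\xi)/\ve\bigr).
\]
The mean of the bracket vanishes as $N\to\infty$ and then $\ve\to0$. The sum $\fn^{-1}\sum_ix_i\one_{\{x_i\le\ve\}}$ has mean tending to $1$ and variance $O(1/\fn)$. Thus $\sE|\Sigma-\psi|^{q'}\to0$, and $q'=1$ is allowed when $\alpha>1$.

\emph{The case $\ha<1$.} Now $q>\ha$. If $\kappa=1$, the bound $h_p(z)\le z^q$ gives $\sE\Sigma_{\le\ve}\le C\ve^{q-\ha}$. If $r=\bt$, then $\fn$ is bounded and subadditivity gives $\sE\Sigma^q_{\le\ve}\le C\ve^{q-\ha}$. These bounds hold for each fixed $\ve>0$ and large $N$. With \eqref{large}, they give the required moment bounds, and reduce the problem to the terms with $\ve<x_i\le B$.

If $\kappa_-=0$, then $\kappa=1$ and $\fn\to\infty$. The reduced sum has variance $O(1/\fn)$, and its mean tends to
\[
(1-\ha)\ha\int_\ve^B\sE h_p(x\psi)\,x^{-1-\ha}dx .
\]
Let $\ve\to0$, $B\to\infty$ and change variables. If $\alpha>1$, all the errors are controlled in $L^1$, since $q=q'=1$ is allowed.

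If $\kappa_->0$, then $\ha=\alpha$ and $\fn\to\kappa_-^{-\alpha}/(1-\alpha)$. The points $x_i\in(\ve,B]$, with their marks $\xi_i$, converge in law to the points $\gamma_i/\kappa_-\in(\ve,B]$ with marks $\psi_i$. This gives the third line of \eqref{onestep}. The same argument applies to vectors.
\end{proof}

\subsection{The recursion}
Take $V=V_\lambda=\lambda w_k/\theta$ in \eqref{adm}. Put $d_j=c_j/p_j$ for $j\le k$ and $d_{k+1}=w_k$. Set $\tilde\tau_j=d_{j+1}/d_j$ and $\xi_j=s_jY_j/d_{j+1}$. Then
\[
\xi_k=\lambda,\qquad z_j=\frac{\tilde\tau_j\xi_j}{p_js_j},\qquad \xi_{j-1}=\frac{p_js_{j-1}\bar\eta_j}{1-\bar\eta_j}.
\]
Call a vertex of generation $j$ \emph{high} if $\tau_1,\dots,\tau_j\ge N$ there. The root is high. For $j<k$ we have $d_{j+1}=w_j+(p_j/p_{j+1})d_j$. So we can fix $C_0$ such that $\tilde\tau_j\le\tau_j^+$ everywhere, and $\tilde\tau_j\ge\tau_j^-$ at the children of high vertices. Define $\xi_k^\pm=\lambda$, $z_j^\pm=\tau_j^\pm\xi_j^\pm/(p_js_j)$ and
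\[
\xi^-_{j-1}=p_js_{j-1}\av{h(z_j^-)}_{j-1},\qquad \xi^+_{j-1}=(1+1/N)\,p_js_{j-1}\av{h(z_j^+)}_{j-1}.
\]
The variables $\xi_j^-\le\xi_j^+$ depend only on the environment at the strict descendants of the vertex. By Lemma~\ref{l:env}(2) and downward induction, on $\Omega_N$,
\begin{equation}\label{sand}
p_js_{j-1}\bar\eta_j\le\xi_{j-1}\le\xi_{j-1}^+\ \text{ everywhere},\qquad
\xi^-_{j-1}\le p_js_{j-1}\bar\eta_j\ \text{ at high vertices}.
\end{equation}
For the second inequality, note that a child of a high vertex either is high or has $z_j^-=0$.

Define random functions $\psi_j$ on $(0,\infty)$ by
\begin{equation}\label{psi}
\psi_k(\lambda)=\lambda,\qquad \psi_{j-1}=\text{the expression \eqref{onestep} for level $j$, with }\psi=\psi_j ,
\end{equation}
where $\kappa_-=\kappa_j\wedge1$ and $\kappa_+=\kappa_j\vee1$.

\begin{proposition}\label{p:rec}
At a given vertex of generation $j$, the variables $\xi_j^\pm$ are $\alpha_{j+1}$-regular, $\xi_j^+-\xi_j^-\to0$ in probability, and $\xi_j^\pm\to\psi_j(\lambda)$ in law, jointly for finitely many $\lambda$. Almost surely $\psi_j$ is positive and increasing, with $\psi_j(0+)=0$ and $\psi_j(\infty)=\infty$. If level $j$ is aging or averaging, then $\psi_{j-1}$ is deterministic. If none of the levels $j,\dots,k$ is tuned, then $\psi_{j-1}(\lambda)=\psi_{j-1}(1)\lambda^{\rho_j}$.
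\end{proposition}

\begin{proof}
By \eqref{sj}, $p_js_{j-1}\av{h(z_j^\pm)}_{j-1}$ is the sum $\Sigma$ with $r=r_j$, $\kappa=s_j/r_j$ and $\xi=\xi_j^\pm$. Since $\alpha_{j+1}>\alpha_j$, Lemma~\ref{l:sum} applies inductively. The ordered variables $\xi_j^-\le\xi_j^+$ have the same limit in law, so their difference tends to $0$ in probability. The other claims follow from \eqref{onestep} by induction, using monotone and dominated convergence. For the last one, note that \eqref{onestep} is linear in $\psi$ at averaging and equilibrated levels, and homogeneous of degree $\ha_j$ at aging ones.
\end{proof}

\section{Proof of Theorem~\ref{t:scal}}\label{s:scal}

In this section $n=0$. We write $\psi=\psi_\ell$, which is deterministic, and $Z_N=\prod_{i\le\ell}\bt_i2^{-N_i}$. We identify vertices with their labels, and use the notation of Subsection~\ref{s:K}.

\subsection{Scaling limit of the environment}
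For $x\in\N^\ell$ and the potential $V_\lambda$, put
\[
y_\lambda^N(x)=\frac{s_\ell Y_\ell(x)}{\bt_1\cdots\bt_\ell}=\xi_\ell(x)\prod_{i\le\ell}\frac{\tilde\tau_i(x)}{\bt_i}.
\]

\begin{lemma}\label{l:l1}
Jointly in law with $\gamma^N\to\gamma$, we have $\bg^N\to\bg$ and $y^N_\lambda\to\psi(\lambda)\bg$ in $\ell^1(\N^\ell)$.
\end{lemma}

\begin{proof}
A vertex with a fixed label is high with probability tending to one. The $\xi_\ell^\pm$ are independent of the first $\ell$ generations. So \eqref{sand} and Proposition~\ref{p:rec} give coordinatewise convergence. On $\Omega_N$, both sequences are dominated by
\[
U^N(x)=(1+\xi_\ell^+(x))\prod_{i\le\ell}\tau_i^+(x)/\bt_i ,
\]
which converges coordinatewise to $U=(1+\psi(\lambda))\bg$. Apply Lemma~\ref{l:sum} with $r=\bt_j$ and $\kappa=\infty$, successively for $j=\ell,\dots,1$. It shows that $\sum_xU^N(x)$ converges in law to $\sum_xU(x)$, which is finite. Realize the coordinatewise convergence almost surely. Fatou's lemma gives $\liminf\sum U^N\ge\sum U$, and with the convergence in law this forces $\sum U^N\to\sum U$ in probability. Scheff\'e's lemma gives $U^N\to U$ in $\ell^1$, in probability, and the claim follows by domination.
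\end{proof}

By Skorohod's theorem, we realize the environments in such a way that these limits hold almost surely for all rational $\lambda\ge0$, with $\psi(0)=0$. Almost surely $\Omega_N$ occurs for all large $N$. We fix such a realization.

By \eqref{tail1}, $m_i2^{N_i}/\bt_i\to(\kappa_i\wedge1)^{1-\alpha_i}/(1-\alpha_i)$ for $i\le\ell$. As $s_\ell=s_jm_{j+1}\cdots m_\ell$, this shows that
\begin{equation}\label{chilim}
\chi_j=\lim p_j\frac{s_\ell}{\bt_j}\prod_{i=j+1}^\ell\frac{2^{N_i}}{\bt_i}.
\end{equation}
For a fixed label $x\in\N^j$ with parent $x^-$ we have $c_j(x)\sim p_jw_{j-1}(x)$. Hence
\begin{equation}\label{cond}
\chi^N(x):=\frac{s_\ell}{Z_N}c_j(x)\mu(x)\longrightarrow\chi_j\bg(x^-).
\end{equation}

\subsection{Convergence of the semigroups}
Let $\hat\sigma$ be the process with generator $s_\ell(w_k/w_\ell)L$, started from $\mu$. Let $\hat X^N$ be the label of its first $\ell$ levels, and put
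\[
S^N(t)=\frac{s_\ell}\theta\int_0^t\frac{w_k}{w_\ell}(\hat\sigma(t'))\,dt' .
\]
Then $X^N(\theta\,\cdot)$ has the law of $\hat X^N\circ(S^N)^{-1}$. Consider the Feynman--Kac semigroup
\[
T_t^{N,\lambda}f(\sigma)=\mathbb E_\sigma\bigl[e^{-\lambda S^N(t)}f(\hat\sigma(t))\bigr].
\]
It is symmetric for the scalar product $(f,g)_N=\av{w_\ell fg}/Z_N$, and its form is $(s_\ell/Z_N)(\cE(f)+\av{V_\lambda f^2})$.

For $F\in L^2(\N^\ell,\bg)$, write $f^N\to F$ if $\av{f^N}_\ell(x)\to F(x)$ for all $x\in\N^\ell$ and $\|f^N\|_N\to\|F\|$. This is norm convergence in a fixed Hilbert space. Indeed, embed the $N$-th space isometrically in $\ell^2(\N^\ell)\oplus\ell^2$, with first component $\sqrt{\bg^N}\av f_\ell$ and with $f-\av f_\ell$ carried by the second. Then $f^N\to F$ means convergence to $(\sqrt{\bg}F,0)$. A bounded function $G$ on $\N^\ell$, viewed as a function on $\cV_N$, converges to $G$, and $f^N\to F$ implies $Gf^N\to GF$.

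\begin{proposition}\label{p:semi}
Let $\lambda\ge0$ be rational and $t>0$. If $f^N\to F$, then
\[
T_t^{N,\lambda}f^N\to e^{-t\psi(\lambda)}T_tF,\qquad \av{T_t^{N,\lambda}f^N}\to e^{-t\psi(\lambda)}(T_tF)(\emptyset).
\]
\end{proposition}

\begin{proof}
Fix $\iota\in\{0,1\}$ and a bounded $G$, and set
\begin{align*}
\cA_N(f)&=\tfrac{s_\ell}{Z_N}\bigl(\cB(f)+\av{V_\lambda f^2}\bigr)+\|f\|_N^2,&\Lambda_N(f)&=\iota\av f+(G,f)_N,\\
\cA(F)&=\cE_\infty(F)+(1+\psi(\lambda))\|F\|^2,&\Lambda(F)&=\iota F(\emptyset)+(G,F).
\end{align*}
Let $v^N$ minimize $\cA_N-2\Lambda_N$. We first show that $v^N$ converges to the minimizer of $\cA-2\Lambda$.

\emph{Lower bound.} By \eqref{forms} and Lemma~\ref{l:adm},
\begin{equation}\label{lower}
\cA_N(f)\ge\sum_{j\le\ell}\sum_{x\in\N^j}\chi^N(x)(D_jf(x))^2+\sum_{x\in\N^\ell}y_\lambda^N(x)\av f_\ell(x)^2+\|f\|_N^2 .
\end{equation}
By \eqref{cond}, it follows that $|\av f_j(x)|\le C_x\cA_N(f)^{1/2}$ for each fixed $x\in\N^j$, including the root. So $|\Lambda_N|\le C\cA_N^{1/2}$, and $\cA_N(v^N)$ is bounded. Along a subsequence, $\av{v^N}_j(x)$ converges for all $j\le\ell$ and $x\in\N^j$, to a limit $F_*(x)$. Then $\Lambda_N(v^N)\to\Lambda(F_*)$, by weak convergence. Fatou's lemma gives
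\begin{equation}\label{fatou}
\liminf\bigl(\cA_N(v^N)-\|v^N\|_N^2\bigr)\ge\cA(F_*)-\|F_*\|^2,\qquad \liminf\|v^N\|_N\ge\|F_*\| .
\end{equation}

\emph{Upper bound.} Let $F$ be a finite linear combination of $1$ and of indicators $\one_x$ with $|x|\in I$. View it as a function on $\cV_N$. If $|x|=j$, then $D_j\one_x=\one_x-2^{-N_j}\one_{x^-}$. The second term, and each $D_i\one_x$ with $i<j$, contributes at most $2^{-N_j}c_j(x)\mu(x)$ to the sum defining $\cB$ in \eqref{forms}. Hence $(s_\ell/Z_N)\cB(F)\to\cE_\infty(F)$, by \eqref{cond}.

Take $f=F\varphi_\ell$. By Lemma~\ref{l:adm}, $\cB(f)+\av{V_\lambda f^2}=\cB(F)+\av{Y_\ell F^2}$. By Lemma~\ref{l:env}(2), $1\le\av{\varphi_\ell^2}_\ell\le\max\varphi_\ell\to1$. So Lemma~\ref{l:l1} gives $\cA_N(f)\to\cA(F)$ and $\Lambda_N(f)\to\Lambda(F)$. These $F$ are dense in the domain of $\cA$ (Subsection~\ref{s:K}). Therefore
\[
\limsup\min(\cA_N-2\Lambda_N)\le\min(\cA-2\Lambda).
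\]
Comparing with \eqref{fatou}, we see that $F_*$ is the unique minimizer and that $\|v^N\|_N\to\|F_*\|$. Thus $v^N\to F_*$ along the full sequence.

\emph{Back to the RHD.} Let $u^N$ be the minimizer obtained when $\cB$ is replaced by $\cE$. Apply Proposition~\ref{p:key} with $V=V_\lambda+w_\ell/s_\ell$, $g_0=\iota Z_N/s_\ell$ and $Vg=Gw_\ell/s_\ell$. Then $W\le(Z_N/s_\ell)(\cA_N(v^N)+\|G\|_N^2)$. It follows that
\begin{equation}\label{uN}
u^N\to F_*\qquad\text{and}\qquad (s_\ell/Z_N)\,\cE(u^N)\le C .
\end{equation}

Let $R^N$ be the $1$-resolvent of $T^{N,\lambda}$, and let $R^\lambda=R(1+\psi(\lambda)R)^{-1}$. The case $\iota=0$ gives $R^NG\to R^\lambda G$. These operators are contractions and bounded functions are dense, so $f^N\to F$ implies $R^Nf^N\to R^\lambda F$. By polynomial approximation, $\Psi(R^N)f^N\to\Psi(R^\lambda)F$ for every continuous $\Psi$ on $[0,1]$. Taking $\Psi(y)=e^{t-t/y}$ proves the first claim.

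Let $\upsilon^N\to\upsilon$ be the minimizers $u^N\to F_*$ for $\iota=1$ and $G=0$. They satisfy $\av{R^Nf}=(\upsilon^N,f)_N$ and $(R^\lambda F)(\emptyset)=(\upsilon,F)$. Taking $\Psi(y)=y^{-1}e^{t-t/y}$ proves the second claim.
\end{proof}

Let $0=t_0<t_1<\dots<t_q$, let the $G_i$ be bounded and let the $\lambda_i\ge0$ be rational. The Markov property, Proposition~\ref{p:semi} and \eqref{fdd} give
\begin{equation}\label{joint}
\mathbb E\prod_{i=1}^qG_i(\hat X^N(t_i))\,e^{-\lambda_i(S^N(t_i)-S^N(t_{i-1}))}\longrightarrow
E\Bigl[\prod_{i=1}^qG_i(\cK(t_i))\Bigr]\prod_{i=1}^qe^{-(t_i-t_{i-1})\psi(\lambda_i)} .
\end{equation}
Since $\psi(0+)=0$, the finite dimensional distributions of $(\hat X^N,S^N)$ converge to those of $(\cK,S)$, with $S$ an independent subordinator of exponent $\psi$. Since $\psi(\infty)=\infty$, $S$ is strictly increasing. If $\ell=k$ then $S^N(t)=t$, and the last assertion of the theorem is proved.

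\subsection{Tightness}
We use the following consequence of \cite[Chapter 3, Theorems 9.1 and 9.4]{EK86}. A sequence of processes in a compact metric space is $J_1$-tight if, for each $f$ in a dense subalgebra of the continuous functions and each bounded time interval, $f$ of the process can be approximated, uniformly in time, in $L^1$ and uniformly in $N$, by the sum of a martingale and the time integral of a bounded process. The bound may depend on the accuracy, but not on $N$. This property is linear in $f$, so it is enough to check it for $f=\one_x$ with $|x|=j\in I$.

Let $-\cL_N$ be the generator of $\hat\sigma$ and $\cC_N(g)=(g,(1+\cL_N)g)_N$. For $\omega>0$ put $f_\omega=\omega(\omega+\cL_N)^{-1}f$. Then $0\le f_\omega\le1$ and $|\cL_Nf_\omega|\le\omega$, so $f_\omega(\hat\sigma(\cdot))$ has the required form. If $\mathfrak m_N$ is the spectral measure of $f$ for $\cL_N$, then
\[
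\cC_N(f-f_\omega)=\int(1+y)\Bigl(\frac y{\omega+y}\Bigr)^2\mathfrak m_N(dy).
\]
By Proposition~\ref{p:semi}, $\mathfrak m_N$ converges weakly to the spectral measure of $\one_x$ for the limiting form. The first moments converge too: as $\cE(\one_x)=c_j(x)\mu(x)$, they equal $\chi^N(x)\to\cE_\infty(\one_x)$. So $1+y$ is uniformly integrable, and
\begin{equation}\label{ui}
\lim_{\omega\to\infty}\limsup_N\cC_N(f-f_\omega)=0 .
\end{equation}

Let $\vartheta$ be the hitting time of $\{|f-f_\omega|>\ve\}$ by $\hat\sigma$. The function $\phi(\sigma)=\mathbb E_\sigma e^{-\vartheta}$ minimizes $\cC_N$ among the functions that are at least $1$ on this set. Hence $\cC_N(\phi)\le\ve^{-2}\cC_N(f-f_\omega)$. With $\upsilon^N$ as above, for $\lambda=0$,
\[
\mathbb P(\vartheta\le t)\le e^t\av\phi=e^t\cC_N(\upsilon^N,\phi)\le e^t\ve^{-1}\cC_N(\upsilon^N)^{1/2}\,\cC_N(f-f_\omega)^{1/2}.
\]
By \eqref{uN}, $\cC_N(\upsilon^N)$ is bounded. Since $|f-f_\omega|\le1$, \eqref{ui} gives the required approximation for all large $N$. For the finitely many remaining $N$ we use $f$ itself. Thus $\hat X_I^N$ is tight. By \eqref{joint} it converges in the $J_1$ topology, and the limit is a c\`adl\`ag version of $\cK_I$. This version starts at $\emptyset$, because $\mu(x)\to0$ for each $x\ne\emptyset$.

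\subsection{Conclusion of the proof}
As $S$ is strictly increasing and unbounded, $(S^N)^{-1}$ converges locally uniformly to the continuous function $S^{-1}$, in law and jointly with $\hat X^N_I$. Realize both limits almost surely. By independence, almost surely no jump time of $\cK_I$ is a jump time of $S$. Hence the left limit of $\cK_I\circ S^{-1}$ at any $t>0$ is $\cK_I(S^{-1}(t)-)$.

We now use the characterization of $J_1$ convergence in \cite[Chapter 3, Proposition 6.5]{EK86}. Paths $x_N$ converge to $x$ if and only if, whenever $t_N\to t$, the only possible limit points of $x_N(t_N)$ are $x(t-)$ and $x(t)$, convergence to $x(t)$ persists along later times tending to $t$, and convergence to $x(t-)$ persists along earlier ones. By the previous paragraph and the monotonicity of $(S^N)^{-1}$, these conditions pass from $\hat X^N_I\to\cK_I$ to the compositions. The form of $\psi_\ell$ is given by Proposition~\ref{p:rec}. \qed

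\subsection{Proof of the corollaries}
Let $\alpha_k<1$ and $\theta=\max_j\theta_j$. If $s_j/\bt_j$ is bounded below, then $m_j$ is of order $\bt_j2^{-N_j}$. By downward induction, $s_j/\bt_j$ is of order $\theta/\theta_j\ge1$ for all $j$. So Theorem~\ref{t:scal} applies with $\ell=k$ along subsequences, and \eqref{chilim} identifies $\chi_j$ as $\lim\theta/\theta_j$. This proves Corollary~\ref{c:low}.

For Corollary~\ref{c:int}, note that each $s_j$ is a continuous, increasing and unbounded function of $\theta$, and that $s_{j-1}\le2(s_j\vee1)$. So the required $\theta$ exists and is exponentially large. The levels after $\ell$ are not frozen, hence they are aging or averaging, and Theorem~\ref{t:scal} applies. If they are all averaging, then $\psi_\ell(\lambda)=\lambda$. For $k=2$ we have $g_1=\alpha_1\beta^2a_1$. By \eqref{rates}, $g_1=\beta^2a_2\ha_2^2/2$ if $\ha_2<1$, and $g_1\ge\beta^2a_2/2$ otherwise. Thus $\rho_2^2=1\wedge(2\alpha_1a_1/a_2)=1\wedge(\beta_{int}/\beta)$. \qed

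\section{Aging. Proof of Theorem~\ref{t:age}}\label{s:age}

Fix $\lambda\ne\lambda'$ in $(0,\infty)$. Let $\zeta$ and $\zeta'$ be independent exponential times with rates $\lambda/\theta$ and $\lambda'/\theta$. Put $V=V_\lambda$, and mark with a prime the objects built from $V'=V_{\lambda'}$. The variational formula of Lemma~\ref{l:adm} shows that $Y_j'/Y_j$ lies between $1$ and $\lambda'/\lambda$. The same is then true of $\eta_j'/\eta_j$.

Let $u$ and $v$ be the solutions in Proposition~\ref{p:key} for $n=0$, $g_0=1$, $g=0$. Then $Vu$ is the density of $\sigma^N(\zeta)$ with respect to $\mu$. By Lemma~\ref{l:adm}, $v=\varphi_0/Y_0$. Let $\pi$ be the probability measure with density $Vv$. Since $v=\av v_i\varphi_i$, we have $\av{Vv}_i=Y_i\av v_i$. By \eqref{adm}, under $\pi$ and given $\sigma_1,\dots,\sigma_{i-1}$, the level $\sigma_i$ has density $\eta_i/\bar\eta_i$.

\subsection{Vertices seen by the trap model}

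\begin{lemma}\label{l:seen}
Let $B_N\subset\cV_N$ depend on the environment. Suppose that for some $i$, on $\Omega_N$, $\pi(B_N\mid x)\le M(x)$ at every high vertex $x$ of generation $i$. Here $M(x)\in[0,1]$ is a function of the environment at the strict descendants of $x$, the same function for all $x$, and $M(x)\to0$ in probability. Then $\pi(B_N)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $i\ge1$ and let $y$ be a high vertex of generation $i-1$. Each child of $y$ either is high or has $z_i^-=0$. By \eqref{sand} and the inequality $Mh(z)\le h(Mz)$,
\[
\pi(B_N\mid y)\le\frac{p_is_{i-1}\av{h(Mz_i^+)}_{i-1}+\xi_{i-1}^+-\xi_{i-1}^-}{\xi_{i-1}^-}.
\]
The variable $M\xi_i^+$ is $\alpha_{i+1}$-regular with limit $0$. By Lemma~\ref{l:sum} and Proposition~\ref{p:rec}, the numerator tends to $0$ in probability, while the denominator has a positive limit in law. So the hypothesis holds for $i-1$, with this bound truncated at $1$. Iterating, we reach the root.
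\end{proof}

We draw two conclusions. First, let $b_N=N^{1/(5k)}$. Since $h(z)\one_{\{z>b_N\}}\le2h(z/b_N)$, at a high vertex $y$ of generation $i-1$ we have
\[
\pi(z_i>b_N\mid y)\le2p_is_{i-1}\av{h(z_i^+/b_N)}_{i-1}/\xi_{i-1}^- .
\]
This tends to $0$ in probability, by Lemma~\ref{l:sum} applied to $\xi_i^+/b_N$. As $\varphi_0\ge\prod_i(1+z_i)^{-1}$, Lemma~\ref{l:seen} gives
\begin{equation}\label{nodeep}
\pi(\varphi_0<N^{-1/4})\to0\qquad\text{in probability}.
\end{equation}

Second, suppose that none of the levels $j,\dots,k$ is tuned. At a high vertex of generation $j-1$, \eqref{sand} places $\bar\eta'_j/\bar\eta_j$ between $\xi'^{-}_{j-1}/\xi^+_{j-1}$ and $\xi'^{+}_{j-1}/\xi^-_{j-1}$. Both bounds tend to $(\lambda'/\lambda)^{\rho_j}$ in probability, by Proposition~\ref{p:rec}. The ratio is bounded, so Lemma~\ref{l:seen}, applied to the set where it is not within $\ve$ of this limit, gives
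\begin{equation}\label{ratio}
\int\frac{\bar\eta_j'}{\bar\eta_j}\,d\pi\to(\lambda'/\lambda)^{\rho_j}\qquad\text{in probability}.
\end{equation}

\subsection{The Laplace transform of $\Pi_j^N$}

\begin{proposition}
On every time scale and for every $j$,
\begin{equation}\label{laplace}
1-E\,\Pi_j^N(\zeta,\zeta+\zeta')=\frac\lambda{\lambda'-\lambda}\Bigl(\int\frac{\bar\eta'_j}{\bar\eta_j}\,d\pi-1\Bigr)+o(1)
\end{equation}
in $\sP$-probability, where $E$ averages over $\zeta$ and $\zeta'$.
\end{proposition}

\begin{proof}
Let $q(\sigma)$ be the probability that the RHD started at $\sigma$ flips a spin of the first $j$ levels before time $\zeta'$. The left side of \eqref{laplace} equals $\av{Vuq}$. On each vertex of generation $j$, $q$ solves the first equation of Proposition~\ref{p:key} with $n=j$, potential $V'$, $g_0=c_j$ and $g=0$. By Lemma~\ref{l:adm}, the second equation is solved by $\tilde q=\varphi_j'/(1+z_j')$, and $W\le Y_j'$. We work on $\Omega_N$.

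\emph{Replacing $u$ by $v$.} Proposition~\ref{p:key} gives $\av{V(u-v)^2}\le C/(NY_0)$. Both $Vu$ and $Vv$ are probability densities, and $\av{V\varphi_0^2}\le Y_0$. Therefore
\begin{align*}
\tfrac12\av{V|u-v|}=\av{V(v-u)^+}&\le\pi(\varphi_0<N^{-1/4})+N^{1/4}\av{V\varphi_0|u-v|}\\
&\le\pi(\varphi_0<N^{-1/4})+CN^{-1/4},
\end{align*}
which tends to $0$ by \eqref{nodeep}.

\emph{Replacing $q$ by $\tilde q$.} By Cauchy--Schwarz and Proposition~\ref{p:key},
\[
\av{Vv|q-\tilde q|}_j\le\av v_j\,Y_j^{1/2}(CY_j'/N)^{1/2}\le CN^{-1/2}\av{Vv}_j .
\]
As $0\le q\le1$, we conclude that $\av{Vuq}=\av{Vv\tilde q}+o(1)$.

\emph{Evaluation.} Lemma~\ref{l:adm} gives $\cQ_j(\varphi_j,\varphi_j')=Y_j$ and $\cQ'_j(\varphi_j,\varphi_j')=Y'_j$. Subtracting, $(\lambda'/\lambda-1)\av{V\varphi_j\varphi_j'}_j=Y_j'-Y_j$. Hence
\[
\av{Vv\tilde q}_j=\av{Vv}_j\,\frac\lambda{\lambda'-\lambda}\,\frac{z'_j-z_j}{z_j(1+z_j')}
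=\av{Vv}_j\,\frac\lambda{\lambda'-\lambda}\Bigl(\frac{\eta_j'}{\eta_j}-1\Bigr).
\]
Under $\pi$, the conditional mean of $\eta_j'/\eta_j$ given $\sigma_1,\dots,\sigma_{j-1}$ is $\bar\eta_j'/\bar\eta_j$.
\end{proof}

\subsection{Conclusion of the proof}
Write $\rho=\rho_j$. By \eqref{ratio} and \eqref{laplace},
\begin{equation}\label{limlap}
1-E\,\Pi_j^N(\zeta,\zeta+\zeta')\to\frac{\lambda^{1-\rho}(\lambda'^\rho-\lambda^\rho)}{\lambda'-\lambda}\qquad\text{in probability}.
\end{equation}
For $\rho<1$, the range of a $\rho$-stable subordinator misses $(t,t')$ with probability $\Asl_\rho(t/t')$ \cite[Chapter 3]{Be99}. Let $\mathfrak l$ be the L\'evy measure for the exponent $\lambda^\rho$. By the compensation formula, the range meets $(\zeta/\theta,(\zeta+\zeta')/\theta)$ with probability
\[
\lambda^{-\rho}\int\mathfrak l(dy)\int_0^y\lambda e^{-\lambda s-\lambda'(y-s)}ds ,
\]
and this is the right side of \eqref{limlap}. For $\rho=1$ that right side equals $1$. In both cases, the double Laplace transform of $f_N(t,t')=\Pi_j^N(\theta t,\theta t')$, in the variables $t$ and $t'-t$, converges in probability to that of $\Asl_\rho(t/t')$.

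Every subsequence has a further subsequence along which this convergence is almost sure for all rational $\lambda\ne\lambda'$. Along it, $f_N$ converges weak-$*$ in $L^\infty$ to $\Asl_\rho(t/t')$. Now $f_N$ increases with $t$ and decreases with $t'$. So $f_N(t,t')$ lies between the averages of $f_N$ over two small squares with a corner at $(t,t')$. Since the limit is continuous, pointwise convergence follows. \qed

\section{Appendix}

\subsection{K processes}\label{s:K}
We define the limiting processes through their Dirichlet forms, as is done for one level in \cite{FM08}. See \cite{FGG14,FG19} for constructions from Poisson processes.

Let $\bT=\bigcup_{j=0}^\ell\N^j$, with root $\emptyset$. Write $|x|$ for the length of $x$, $x^-$ for its parent, and $\one_x$ for the indicator of the strings that begin with $x$. Recall that $\sum_{|x|=\ell}\bg(x)<\infty$ almost surely. For $F:\bT\to\mathbb R$ set
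\[
\cE_\infty(F)=\sum_{j=1}^\ell\chi_j\sum_{|x|=j}\bg(x^-)\bigl(F(x)-F(x^-)\bigr)^2,\qquad
\|F\|^2=\sum_{|x|=\ell}\bg(x)F(x)^2 ,
\]
with $\infty\cdot0=0$. The functions with $\cE_\infty(F)+\|F\|^2<\infty$ form a Hilbert space $\mathcal D$, on which point evaluations are continuous. For $F\in\mathcal D$ and $|x|<\ell$ we have $F(x)=\lim_{i\to\infty}F(xi)$. So $F$ is determined by its values on the leaves, and $\mathcal D\subset L^2(\N^\ell,\bg)$.

The linear span of $1$ and of the $\one_x$, $|x|\in I$, is dense in $\mathcal D$. Indeed, bounded functions are dense by truncation. Given a bounded $F$, keep only its increments $F(x)-F(x^-)$ at strings with all entries at most $M$. The resulting functions are uniformly bounded and converge to $F$, pointwise and in energy, as $M\to\infty$.

For $G\in L^2(\N^\ell,\bg)$, let $RG\in\mathcal D$ minimize $\cE_\infty(F)+\|F\|^2-2(G,F)$. Then $R$ is a nonnegative self-adjoint contraction. Put $T_t=\Psi_t(R)$, where $\Psi_t(y)=e^{t-t/y}$ and $\Psi_t(0)=0$. Since $\Psi_t(y)/y$ is bounded, $T_t$ maps into $\mathcal D$. The \emph{K process} $(\cK(t))_{t>0}$ takes values in $\N^\ell$ and is defined by
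\begin{equation}\label{fdd}
E\prod_{i=1}^qG_i(\cK(t_i))=\bigl(T_{t_1}G_1T_{t_2-t_1}G_2\cdots T_{t_q-t_{q-1}}G_q\bigr)(\emptyset),
\end{equation}
for bounded $G_i$ and $0<t_1<\dots<t_q$. The right side is continuous under bounded pointwise convergence of the $G_i$, and Proposition~\ref{p:semi} exhibits it as a limit of expectations. So \eqref{fdd} does define a probability law.

Only constants have zero energy, so $\cK(t)$ converges in law, as $t\to\infty$, to the normalized $\bg$. For $\ell=k$ this is the limiting Gibbs measure. Functions in $\mathcal D$ depend only on the first $\max I$ coordinates. Hence, given $\cK_I$, the remaining coordinates at distinct times are independent samples from the corresponding conditional measures.

Finally, $\bT_I=\{\emptyset\}\cup\bigcup_{j\in I}\N^j$ carries the coarsest topology for which the $\one_x$, $|x|\in I$, are continuous. It is compact and metrizable. The span of $1$ and of these indicators is a dense subalgebra of $C(\bT_I)$.

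\subsection{Auxiliary results for the proof of Lemma~\ref{l:sum}}
Put $b=\beta\sqrt{aN}$ and $\bar F(y)=\sP(\tau>y)$, and let $\mathcal N$ be the standard Gaussian distribution function. Then $\sE(\tau^q;\tau\le y)=e^{q^2b^2/2}\mathcal N(b^{-1}\log y-qb)$. If $b^{-2}\log r\to\ha>0$, Mills' ratio gives $\bar F(r)=e^{-b^2(\ha^2/2+o(1))}$, $\bar F(xr)/\bar F(r)\to x^{-\ha}$ for $x>0$, and
\[
\frac{\sE(\tau^q;\tau\le r)}{r^q\bar F(r)}\to\frac\ha{q-\ha}\quad(q>\ha),\qquad
\frac{\sE(\tau^{q'};\tau>r)}{r^{q'}\bar F(r)}\to\frac\ha{\ha-q'}\quad(q'<\ha).
\]
For $\ha<1$ this gives $m\sim r\bar F(r)/(1-\ha)$. For $\ha\ge1$, Fatou's lemma shows that $m/(r\bar F(r))=\int_0^1\bar F(xr)/\bar F(r)\,dx\to\infty$. In that case $m\le\sE\tau=e^{b^2/2}$, while $m\ge y\bar F(y)$ for $y\le r$. Therefore
\begin{equation}\label{mj}
b^{-2}\log m\to\ha\wedge1-\tfrac12(\ha\wedge1)^2 ,
\end{equation}
and
\begin{equation}\label{tail1}
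\nu_0\to(1-\ha)^+,\qquad \fn\nu_0=\bar F(r)/\bar F(\bt)\to\kappa_-^{-\alpha}\in[1,\infty].
\end{equation}
We have $|\tau^\pm-\tau|\le N+C_0\tau/N$, whereas $r$, $m$, and $r^q\bar F(r)$ for $q>\ha$, are exponentially large. So replacing $\tau$ by $\tau^\pm$ does not affect the above asymptotics for $q,q'\le1$. In terms of $\nu$, they read
\begin{equation}\label{tail2}
\nu(x,\infty)\sim\nu_0\,x^{-\ha},\qquad \int(x\wedge1)\,d\nu\to1,
\end{equation}
and, for fixed $\ve,B>0$, $\ha<q\le1$, $q'\le1$, $q'<\ha$ and large $N$,
\begin{equation}\label{tail3}
\int_{x\le\ve}x^q\,d\nu\le C\nu_0\,\ve^{q-\ha},\qquad \int_{x>B}x^{q'}d\nu\le C\nu_0\,B^{q'-\ha},
\end{equation}
with $C$ independent of $\ve$ and $B$.

\end{document}
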